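# Is File Splitting Enough for Linear Capacity Scaling in Backhaul-Limited Dense Wireless Networks?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu and Lau gave throughput scaling laws for a dense wireless network in which every base station (BS) has a cache but only a few have wired backhaul. In particular, capacity grows linearly with the number of BSs once the cache size passes a threshold set by the content popularity. We give a short, self-contained proof. Each file is split equally among the BSs of a square block, and the pieces travel along a row and then a column. One count bounds the congestion, and one explicit formula sets the block sizes. The proof uses no erasure code, cooperative transmission or constrained optimization. It gives a single bound for every popularity distribution, from which all five Zipf regimes follow by substitution. We also show that the original statement needs a restriction when the caches together cannot hold the library, and we identify the restriction.

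## I. Introduction

A dense wireless network with $N$ BSs can carry $\Theta(N)$ traffic if every BS is wired to the core network. Wiring is expensive, however, and with only $N_0$ wired BSs the traffic is $O(N_0)$. Liu and Lau [1] proposed to close this gap by caching. Their main result [1, Theorem 4] gives the achievable per-user throughput of this *backhaul-limited cached dense wireless network* (C-DWN) under Zipf popularity, and with it a cache size that restores linear scaling.

Their scheme combines maximum distance separable (MDS) coding in two cache modes, three frequency bands, graph coloring, routing through Voronoi cells and cooperative MIMO. The cache allocation comes from Karush–Kuhn–Tucker (KKT) conditions. This paper asks how much of that is needed for the scaling laws. We first review the closest work.

**Multihop transmission without caches:** Multihop scaling laws begin with Gupta and Kumar [2]. Kulkarni and Viswanath [3] simplified their achievability argument by using square tiles and row-column routes, and we borrow both devices. Treating a summable interference as noise is also standard; see, e.g., [4].

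**Replication of whole files:** The rule of replicating a file in proportion to the $2/3$ power of its popularity goes back to Jin and Wang [5]. Gitzenis, Paschos and Tassiulas [6] derived the Zipf laws on a toroidal grid with non-interfering links; see also [7, Ch. 6]. They solve a KKT system with two truncation indices, round the densities to powers of four, and pack the files by a greedy diagonal rule to control the busiest link. Related laws for random networks appear in [8]–[10].

**Caching parts of files:** The MDS approach of [1] is also used for ad hoc networks in [11]. The placement closest to ours is that of Liu, Lau and Caire [12], who spread files evenly over nested clusters of a regular grid. They deliver over a tree of clusters and assign files to its levels by an optimization algorithm.

The ingredients used below are thus known individually. Our contribution is a combination in which each file is placed and analyzed independently of all the others, so that no packing, hierarchy or optimization remains. It answers three questions.

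- **What scheme is sufficient?** Equal splitting over blocks, with row-column routes, is sufficient for every placement of BSs and users allowed in [1]. A file with block side $k$ loads every tile by $O(k)$, by a direct count (Lemma 2).
- **How much cache does it need?** For any popularity distribution, it suffices to cache $L/N+(\sum_l p_l^{2/3})^3$ files per BS, where $L$ is the library size and $p_l$ is the popularity of file $l$ (Theorem 2).
- **When does the original statement hold?** Let $\iota$ be the limiting ratio of the library size to the total cache size, and let $\tau$ be the Zipf exponent. The laws are stated in [1] for all finite $\iota$. We prove them when $\iota<1$ or $\tau\ge2$ (Theorem 3), and give a counterexample for every other pair $(\iota,\tau)$ (Proposition 1).

Section II sets up the model, and Section III gives the upper bound. Section IV states the scaling laws, and Section V describes the scheme. Section VI discusses the scope of the results, and Section VII concludes. Proofs are in the Appendix.

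## II. System Model

### A. Network Architecture

The model is that of [1]. A square of area $Nr_0^2$ contains $N$ BSs and $K=\Theta(N)$ users, which we jointly call *nodes*. Each user is associated with its nearest BS. A number $N_0=\Theta(1)$ of the BSs have wired backhaul and can fetch any file.

**Assumption 1 (Placement).** There are positive constants $r_{\min},d_{\min},r_{\max},u_{\max}$ such that:

1. BSs are at least $r_{\min}$ apart, and every user is at least $d_{\min}$ from every BS.
2. Every point of the square is within $r_{\max}$ of a BS.
3. No BS has more than $u_{\max}$ associated users.

### B. Channel Model

Only BSs transmit, each with average power at most $P$ over bandwidth $W$. The channel from BS $w$ to a node $v$ at distance $r$ is
$$h_{vw}=\sqrt G\,r^{-\alpha/2}e^{\mathrm i\theta_{vw}},\qquad \alpha>2,$$
where $G=G^b$ if $v$ is a BS and $G=G^d$ if $v$ is a user. The phases are uniform, i.i.d. over links and time, and known to the receivers. The noise is Gaussian with power normalized to one. Information is measured in nats.

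### C. Caching and Throughput

There are $L\ge2$ files of size $F$, with popularities $p_1\ge\dots\ge p_L$. Each cache has size $MF$, where $M<L$, and we write $\tilde L=L/M$. Before delivery starts, each BS stores at most $q_lF$ of (possibly encoded) data from file $l$, where $\sum_lq_l\le M$. Files are long, so rounding their parts to whole symbols is ignored.

As in [1, Appendix F], throughput is a long-run average. Let each user make $J$ independent requests drawn from $\mathbf p$. A per-user throughput $R$ is *achievable* if all requests can be served in time $(1+o(1))JF/R$, with probability tending to one as $J\to\infty$. Each request counts as a separate, independent message. The cut-set bounds of [1] rest on this accounting, and we use it only for upper bounds.

### D. Tiles

Assume that $N$ is large enough that $n=\lfloor r_0\sqrt N/(3r_{\max})\rfloor\ge1$. Partition the square into $n\times n$ equal *tiles*. Their side $a$ satisfies $3r_{\max}\le a<6r_{\max}$.

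**Lemma 1.** There are constants $m$ and $\beta$, independent of $N$, with the following properties.

1. Each tile contains at least one BS, at most $m$ BSs, and at most $m$ users.
2. The power gains from one BS to all other nodes sum to at most $\beta$. So do the power gains into one node from all other BSs.

The proof is in Appendix A.

## III. Capacity Upper Bound

Let $g$ be the least concave majorant of $\ln(1+x^2)$ on $[0,\infty)$. It is nondecreasing, and $g(x)\le x$ because $1+x^2\le e^x$.

**Theorem 1 (Capacity of a cut).** Let $\mathcal S$ be a set of $s$ BSs, and put $b=\sum_{w\in\mathcal S}\sum_{v\notin\mathcal S}|h_{vw}|^2$. The nodes outside $\mathcal S$ can acquire information from $\mathcal S$ at a total rate of at most
$$sW\,g\big(\sqrt{bP/s}\big)\le sW\sqrt{\beta P}.$$

The proof is in Appendix B. Taking all the BSs bounds the aggregate throughput of the C-DWN by $O(N)$. Taking the wired BSs bounds that of a network without caches by $O(N_0)$. These are Theorems 2 and 1 of [1] with the same constants, since the function $f(\xi,x)$ used there equals $g(\sqrt\xi\,x)$.

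## IV. Capacity Scaling in the Backhaul-Limited C-DWN

The popularity enters only through
$$A=\Big(\sum_{l=1}^Lp_l^{2/3}\Big)^{3/2},\qquad 1\le A\le\sqrt L .$$

**Theorem 2 (Arbitrary popularity).** There is a constant $c>0$, depending only on the placement and channel constants, such that whenever $\tilde L<N$ the per-user throughput
$$R=\frac{c}{1+A/\sqrt{M-L/N}}\tag{1}$$
is achievable.

Since $A\le\sqrt L$, this gives $R=\Theta(1)$ when $\tilde L=\Theta(1)$ and $N\to\infty$, which is [1, Theorem 3]. For large $\tilde L$ we specialize the popularity.

**Assumption 2 (Zipf popularity).** For a fixed $\tau\ge0$, we have $p_l=l^{-\tau}/Z_\tau(L)$, where $Z_\tau(L)=\sum_{j=1}^Lj^{-\tau}$.

**Theorem 3 (The scaling laws of [1, Theorem 4]).** Let Assumption 2 hold, and let $N,\tilde L\to\infty$ with $\tilde L/N\to\iota\in[0,\infty)$. Suppose that $\iota<1$ or $\tau\ge2$. For $\tau>3/2$, suppose also that $M=\Omega(1)$. Then the following per-user throughput is achievable:
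$$R=\begin{cases}
\Theta\big(1/\sqrt{\tilde L}\big), & 0\le\tau<1,\\
\Theta\big(\min\{1,\ \ln L/\sqrt{\tilde L}\}\big), & \tau=1,\\
\Theta\big(\min\{1,\ L^{\tau-1}/\sqrt{\tilde L}\}\big), & 1<\tau<3/2,\\
\Theta\big(\min\{1,\ \sqrt L\,(\ln L)^{-3/2}/\sqrt{\tilde L}\}\big), & \tau=3/2,\\
\Theta(1), & \tau>3/2.
\end{cases}\tag{2}$$

The condition $M=\Omega(1)$ is implicit in [1], whose Corollary 1 requires a cache of order one in the last regime. For $\iota<1$ it can be dropped, and the last row then reads $\Theta(\min\{1,\sqrt M\})$.

**Corollary 1 (Cache size for linear scaling).** Let $N\to\infty$ with $\limsup\tilde L/N<1$. The throughput (1) is $\Theta(1)$ exactly when $M=\Omega(A^2)$, and the network capacity is then $\Theta(N)$. The threshold $A^2$ is $\Theta(1)$ for bounded $L$. Under Assumption 2,
$$A^2=\begin{cases}
\Theta(L), & 0\le\tau<1,\\
\Theta(L/\ln^2L), & \tau=1,\\
\Theta(L^{3-2\tau}), & 1<\tau<3/2,\\
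\Theta(\ln^3L), & \tau=3/2,\\
\Theta(1), & \tau>3/2.
\end{cases}\tag{3}$$

These are the thresholds of [1, Corollary 1]. Theorem 2 comes from the scheme in the next section. Theorem 3 and Corollary 1 are deduced in Appendix E.

## V. Achievable Scheme

Fix numbers $q_l\ge1/N$ with $\sum_lq_l\le M$, and set
$$k_l=\min\{n,\ \lceil q_l^{-1/2}\rceil\}.$$
Values $q_l>1$ are harmless, as they simply give $k_l=1$.

### A. Caching by Equal Splitting

For file $l$, divide the $n$ rows of tiles into consecutive groups of $k_l$, adding any leftover rows to the last group. Divide the columns in the same way. This partitions the network into rectangular *blocks*, each side of which has at least $k_l$ and fewer than $2k_l$ tiles.

In each block, cut file $l$ into equal pieces, one for each BS of the block, and let each BS store its piece.

### B. Row-Column Delivery

A user who requests file $l$ collects all the pieces in its own block. Each piece moves along the row of its source BS to the user's column, and then along that column to the user's tile. One fixed BS in each tile acts as the relay, and the last hop goes to the user. We call this a *row-column route*. The *load* of a tile is the total amount of data that its BSs send.

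**Lemma 2 (Storage and load).** Each BS stores at most $q_lF$ of file $l$. If every user requests file $l$ once, every tile has load at most $16m^2k_lF$.

Only $O(k_l^3)$ routes meet a given tile, and each carries at most $F/k_l^2$. Appendix C gives the count.

### C. Transmission

Black and white tiles of a chessboard take turns transmitting, and receivers treat interference as noise.

**Lemma 3 (From load to time).** There is a constant $C>0$ with the following property. If messages on row-column routes give every tile load at most $\Lambda$, they can all be delivered in time $2\Lambda/C$, with error probability tending to zero as $\Lambda\to\infty$.

The proof is also in Appendix C.

### D. Throughput Analysis

**Theorem 4 (Throughput of the scheme).** With $c=C/(32m^2)$, the scheme achieves
$$R=\frac{c}{1+\sum_lp_lq_l^{-1/2}}.\tag{4}$$
If $\tilde L<N$, the choice
$$q_l=\frac1N+\Big(M-\frac LN\Big)\Big(\frac{p_l}{A}\Big)^{2/3}\tag{5}$$
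is admissible and makes the sum in (4) at most $A/\sqrt{M-L/N}$. No admissible choice makes it smaller than $A/\sqrt M$.

Theorem 2 follows at once. The first term of (5) reserves one copy of the library across the whole network. The second distributes the remaining space by the $2/3$ rule. Adding the two terms avoids the truncation analysis of [6]. The proof is in Appendix D.

## VI. Discussion

The restriction on $\iota$ and $\tau$ in Theorem 3 is absent from [1], but it is necessary. For example, take uniform popularity with $M=1$ and $L=2N$. At least half of the requested data must then come from the wired BSs, so $R=O(1/N)$, whereas (2) would give order $1/\sqrt N$. The same obstruction covers every excluded pair.

**Proposition 1.** Let $\iota\ge1$ and $0\le\tau<2$. Take $M=1$ and $L=\lceil(\iota+1/\ln N)N\rceil$, so that $\tilde L/N\to\iota$. Then every achievable throughput is of smaller order than (2).

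The proof is in Appendix F.

Formula (4) has the order asserted in [1, Theorem 5]. The argument there has a gap. Its Lemma 5 counts the users whose routes meet a cell and obtains a bound of order $\sum_lp_l/q_l$, which is then used as if it had order $\sum_lp_l/\sqrt{q_l}$. Our Lemma 2 obtains the square root by counting pieces and weighting them by size.

As in [1], the threshold in Corollary 1 is the least cache size at which the achievable rate becomes constant. Theorem 4 shows that no other allocation improves its order in (4). We do not claim that it is minimal over all communication schemes. Indeed, in the related grid model of [12], hierarchical cooperation beats multihop when $\alpha<3$. The constant-factor gain from cooperative MIMO studied in [1, Section VI] is a separate result and is not treated here.

## VII. Conclusion

Equal splitting and row-column forwarding achieve the scaling laws of the backhaul-limited C-DWN. A file cached at density $q_l$ costs $O(1+q_l^{-1/2})$ in load at every tile. The explicit allocation (5) then gives one throughput bound for all popularity distributions, and the five Zipf regimes are the five orders of growth of $A$.

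## Appendix

### A. Proof of Lemma 1

The BS nearest to the center of a tile is within $r_{\max}<a/2$ of it, and so lies in the tile. The BSs within $r_{\max}$ of a tile are $r_{\min}$-separated points in a square of side $8r_{\max}$, so their number is bounded by a constant. Every user in the tile is associated with one of them. Multiplying that constant by $u_{\max}$ gives $m$.

Fix a node. Its own tile and the eight surrounding tiles contain at most $18m$ nodes. For $j\ge2$, the $j$-th ring around its tile has at most $8j$ tiles, each with at most $2m$ nodes, all at distance at least $(j-1)a$. With $\delta=\min\{r_{\min},d_{\min}\}$, both sums are therefore at most
$$\beta=\max\{G^b,G^d\}\Big(18m\,\delta^{-\alpha}+16m\sum_{j\ge2}j\,\big(3(j-1)r_{\max}\big)^{-\alpha}\Big).$$
This is finite because $\alpha>2$. ∎

### B. Proof of Theorem 1

Let $\mathbf H$ be the channel matrix from $\mathcal S$ to the other nodes. We use the standard cut-set bound for Gaussian networks [13], [14]. It bounds the rate by the supremum of $W\,\mathbb E\ln\det(\mathbf I+\mathbf{HQH}^\dagger)$ over covariance matrices $\mathbf Q=\mathbf Q(\mathbf H)\succeq0$ with $\mathbb E\operatorname{Tr}\mathbf Q\le sP$.

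Let $\sigma_1,\dots,\sigma_s$ be the singular values of $\mathbf{HQ}^{1/2}$, padded with zeros if necessary. The Cauchy–Schwarz inequality for the trace norm gives
$$\sum_i\sigma_i\le\|\mathbf H\|_F\,\|\mathbf Q^{1/2}\|_F=\sqrt{b\operatorname{Tr}\mathbf Q}.$$
By Jensen's inequality and the monotonicity of $g$,
$$\mathbb E\sum_i\ln(1+\sigma_i^2)\le s\,g\Big(\frac1s\,\mathbb E\sum_i\sigma_i\Big)\le s\,g\big(\sqrt{bP/s}\big).$$
Finally, $g(x)\le x$, and $b\le s\beta$ by Lemma 1. ∎

### C. Proofs of Lemmas 2 and 3

*Proof of Lemma 2.* Write $k=k_l$. A block has at least $k^2$ tiles and hence at least $k^2$ BSs, so each piece has size at most $F/k^2$. If $k=\lceil q_l^{-1/2}\rceil$, this is at most $q_lF$. Otherwise $k=n$, the only block is the whole network, and each piece has size $F/N\le q_lF$.

Fix a tile. Routes stay inside their blocks, so only the block containing this tile matters. That block has at most $4k^2m$ BSs and at most $4k^2m$ users. A route meets the tile only if its source is in the tile's row or its user is in the tile's column. Within the block there are at most $2km$ such sources and at most $2km$ such users. Hence at most
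$$2\cdot2km\cdot4k^2m=16m^2k^3$$
routes meet the tile. Each makes exactly one hop starting in the tile and carries at most $F/k^2$. ∎

*Proof of Lemma 3.* A *link* goes from a BS to another node in the same tile or in a tile sharing an edge with it. At most $\Delta=10m^2$ links start in any tile. Color the tiles as a chessboard and repeat a cycle of $2\Delta$ slots. Each black tile activates its links one at a time in the first $\Delta$ slots, and each white tile does so in the remaining slots. No intended receiver is then transmitting.

A link has length at most $\sqrt5\,a<14r_{\max}$, so its power gain is at least $\gamma=\min\{G^b,G^d\}(14r_{\max})^{-\alpha}$. Use independent Gaussian codebooks of power $P$. By Lemma 1, the interference power at any receiver is at most $\beta P$. Thus all links simultaneously support any fixed rate
$$0<C<\frac W{2\Delta}\ln\Big(1+\frac{\gamma P}{1+\beta P}\Big).$$

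Each route has fewer than $2n$ hops. Cut each message into $2n$ equal slices, and let slice $i$ make its $j$-th hop in frame $i+j$. In one frame, a link carries at most one slice of each message routed through it, and so at most $\Lambda/(2n)$ in total. Frames of length $\Lambda/(2nC)$ therefore suffice, and fewer than $4n$ frames are used. ∎

### D. Proof of Theorem 4

By Lemma 2 the stored pieces fit in the caches. By the law of large numbers, each user requests file $l$ a total of $(p_l+o(1))J$ times. Lemma 2 then bounds the load of every tile by
$$\Lambda=(1+o(1))\,16m^2JF\sum_lp_lk_l.$$
Since $k_l\le1+q_l^{-1/2}$, Lemma 3 gives (4).

We have $\sum_l(p_l/A)^{2/3}=1$, so the numbers (5) sum to $M$. They are at least $1/N$ because $\tilde L<N$. Keeping only the second term of (5) gives
$$\sum_lp_lq_l^{-1/2}\le\frac{A^{1/3}\sum_lp_l^{2/3}}{\sqrt{M-L/N}}=\frac A{\sqrt{M-L/N}}.$$
For any admissible choice, Hölder's inequality gives
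$$A^{2/3}=\sum_l\big(p_lq_l^{-1/2}\big)^{2/3}q_l^{1/3}\le\Big(\sum_lp_lq_l^{-1/2}\Big)^{2/3}M^{1/3},$$
which is the last claim. ∎

### E. Proofs of Theorem 3 and Corollary 1

Under Assumption 2,
$$A=Z_{2\tau/3}(L)^{3/2}\big/Z_\tau(L).$$
Comparison with an integral shows that $Z_\sigma(L)$ has order $L^{1-\sigma}$, $\ln L$ or $1$ according as $\sigma<1$, $\sigma=1$ or $\sigma>1$. This gives (3).

If $\limsup\tilde L/N<1$, then $M-L/N=M(1-\tilde L/N)=\Theta(M)$, and (1) becomes
$$R=\Theta\big(\min\{1,\sqrt M/A\}\big).\tag{6}$$
Together with Theorem 1, this proves Corollary 1. Substituting (3) and $M=L/\tilde L$ into (6) gives (2) for $\iota<1$.

For arbitrary $\iota$, cache only the files with $l\le NM/2$, using $q_l=1/N+(M/2)(p_l/A)^{2/3}$. These numbers sum to at most $M$. Send every other requested file from one wired BS along a row-column route. This adds at most $KJF\big(\sum_{l>NM/2}p_l+o(1)\big)$ to the load of any tile. The argument of Appendix D now gives an achievable $R$ with
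$$\frac1R=O\Big(1+\frac A{\sqrt M}+N\sum_{l>NM/2}p_l\Big).$$
So (6) is achievable whenever the last term is bounded. For $\tau\ge2$ we have $p_l\le l^{-2}$, and with $M=\Omega(1)$ that term is $O(1/M)=O(1)$. Since also $A=O(1)$, we obtain $R=\Theta(1)$. ∎

### F. Proof of Proposition 1

Consider any scheme. All the caches together hold at most $Nq_lF$ of data about file $l$. By Fano's inequality, each request for this file requires at least $(1-Nq_l)^+F$, up to vanishing terms, to cross the cut from the wired BSs. Theorem 1 therefore gives
$$KR\,p_L(L-NM)\le KR\sum_lp_l(1-Nq_l)^+=O(N_0).$$
Here $K=\Theta(N)$, $N_0=\Theta(1)$, $L=\Theta(N)$, $L-NM\ge N/\ln N$ and $1/p_L=L^\tau Z_\tau(L)$. Hence
$$R=O\big(N^{\tau-2}Z_\tau(L)\ln N\big).$$
For $M=1$, the rate (2) has order $1/A$ by (3). The ratio of $R$ to that rate is of order
$$RA=O\big(N^{\tau-2}Z_{2\tau/3}(L)^{3/2}\ln N\big)=O\big(N^{\max\{\tau-2,\,-1/2\}}\ln^{5/2}N\big),$$
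which tends to zero because $\tau<2$. ∎
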